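\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{defi}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\rC}{\mathrm C}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[A short proof of strong ballistic transport]{A short proof of strong ballistic transport for reducible quasiperiodic Schr\"odinger operators}
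\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorems of Ge and Kachkovskiy on ballistic transport for one-dimensional quasiperiodic Schr\"odinger operators with reducible cocycles. We write a dense set of states as superpositions of Bloch waves labelled by the rotation number. The energy is a monotone function of this label, and the existence of its derivative almost everywhere is enough to produce the asymptotic velocity. The proof needs no Aubry duality, dynamical localization, or Kotani theory. It gives the global result for every phase with no integral condition on the conjugations, and lowers the smoothness threshold for $d$ frequencies from $5d/2$ to $d/2$. We also supply a sign that is missing from the original formula for the velocity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ballistic motion}
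Consider a Schr\"odinger operator on $\ell^2(\Z)$ with a bounded real potential,
\begin{equation}\label{eq_H}
(H\psi)(n)=\psi(n+1)+\psi(n-1)+V_n\psi(n).
\end{equation}
The position and current operators are
$$
(X\psi)(n)=n\psi(n),\qquad (A\psi)(n)=i\bigl(\psi(n+1)-\psi(n-1)\bigr).
$$
Since $A=i[H,X]$, we have $e^{iTH}Xe^{-iTH}=X+TQ_T$ on the domain of $X$, where
$$
Q_T=\frac1T\int_0^T e^{itH}Ae^{-itH}\,dt,\qquad \|Q_T\|\le 2,
$$
is the mean velocity up to time $T$. Following \cite{GK}, we say that $H$ has {\it strong ballistic transport} on a Borel set $\KK\subset\R$ if $\one_\KK(H)Q_T\one_\KK(H)$ has a strong limit $Q$ as $T\to+\infty$, and $\ker Q=(\Ran\one_\KK(H))^\perp$. The survey \cite{DMY} compares this property with weaker ones.

Absolutely continuous spectrum alone forces ballistic lower bounds on the moments of $X$. For time averages this is the Guarneri--Combes--Last theorem \cite{Last}, and a recent preprint of Chen and Li \cite{CL} removes the averaging. These bounds do not give the existence of $Q$, which has been proved under structural assumptions, for instance for periodic \cite{AK,DLY} and certain limit-periodic \cite{Fil} operators.

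\subsection{Quasiperiodic operators}
Let $\T=\R/\Z$ and $v\in\rC(\T^d;\R)$, and let $\alpha\in\R^d$ be such that $1,\alpha_1,\ldots,\alpha_d$ are rationally independent. For $x\in\T^d$, denote by $H_x$ the operator \eqref{eq_H} with $V_n=v(x+n\alpha)$.

Kachkovskiy \cite{Kach} used Aubry duality to prove a phase-averaged form of strong ballistic transport, and related the velocity to the density of states. Zhao \cite{Zhao} obtained linear growth of the position for small analytic potentials by a KAM method, and Zhang and Zhao \cite{ZZ} computed transport exponents for one arbitrary irrational frequency. Ge and Kachkovskiy \cite{GK} then proved two theorems that hold for every $x$. The local one \cite[Theorem 2.1]{GK} exhausts the set of $\rC^s$-reducible energies, $s>d$, by subsets on which there is strong ballistic transport. The global one \cite[Theorem 2.2]{GK} gives strong ballistic transport on a set $\KK$ of such energies, provided that $s>5d/2$ and that the normalized conjugations $B(E;\cdot)$ satisfy
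\begin{equation}\label{eq_GK}
\int_\KK\|B(E;\cdot)\|_{\rC^s}^4\,d\rho(E)<\infty,
\end{equation}
where $\rho$ is the rotation number. Their proof turns reducibility into dynamical localization for the dual operators, deduces convergence for almost every $x$ from convolution estimates, and uses Kotani theory to identify the limit and to reach all $x$. We prove one statement that contains both theorems, by a direct argument at a fixed phase.

\subsection{Outline of the approach}
At a reducible energy, the solutions of the eigenvalue equation are spanned by Bloch waves $e^{2\pi in\theta}f(n\alpha)$ with $\theta=\pm\rho(E)$. Write the energy as $E=\omega(\theta)$ and form the wave packets
$$
(JF)(n)=\int_\T e^{2\pi in\theta}F(\theta;n\alpha)\,d\theta .
$$
The evolution $e^{-iTH}$ multiplies $F$ by $e^{-iT\omega(\theta)}$. Applying $X$ would require differentiating in $\theta$, which we cannot do: $F$ is only measurable in $\theta$, and $\omega$ may have a dense set of jumps. We apply $e^{iaX/T}$ instead. It translates $\theta$ by $a/(2\pi T)$, and therefore produces a {\it difference quotient} of $\omega$ in an exponent. This quotient converges almost everywhere because $\omega$ is monotone on each half of $\T$, and the dominated convergence theorem applies.

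Several ingredients come from earlier work. The velocity is the derivative of the dispersion relation already in the periodic case \cite{AK,DLY}. Superpositions of quasiperiodic Bloch waves were used for transport in \cite{Zhao,ZZ,KLSS}, together with estimates on their derivatives in the spectral parameter. The function $\omega$ appears in \cite{JK,GK}, and the exhaustion by sets of energies with bounded conjugations is taken from \cite{GK}. Studying $X/T$ through $e^{iaX/T}$ is customary in limit theorems for quantum walks; see \cite{AVWW,Suz}. Our contribution is the observation that $J$ is bounded on a space invariant under translations in $\theta$, so that no regularity of the Bloch waves in the energy is needed.

\section{Preliminaries and statements of the results}

\subsection{Schr\"odinger cocycles and the density of states}
The equation $H_xu=Eu$ for a sequence $u$ is equivalent to
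$$
\begin{pmatrix}u(n+1)\\u(n)\end{pmatrix}=S_E(x+n\alpha)\begin{pmatrix}u(n)\\u(n-1)\end{pmatrix},\qquad
S_E(y)=\begin{pmatrix}E-v(y)&-1\\1&0\end{pmatrix}.
$$
The density of states measure is
$$
N(Z)=\int_{\T^d}\langle\one_Z(H_x)\delta_0,\delta_0\rangle\,dx,
$$
and we write $N(E)=N((-\infty,E])$. Apart from textbook analysis, the proof uses two classical facts, both of which are also used in \cite{GK}.
\begin{itemize}
\item[(F1)] The function $N$ is continuous, and the fibered rotation number of the cocycle $(\alpha,S_E)$ is $\rho(E)=(1-N(E))/2$; see \cite{DS}.
\item[(F2)] The singular parts of the spectral measures of an operator \eqref{eq_H} give zero weight to the set of those $E$ for which all solutions of $Hu=Eu$ are bounded on $\Z$; see \cite{KP,Simon,JL}.
\end{itemize}

\subsection{Reducibility}
Let $\rH^s=\rH^s(\T^d)$ be the Sobolev space, with $\|f\|_{\rH^s}^2=\sum_m(1+|m|)^{2s}|\hat f(m)|^2$. For $s>d/2$, the Cauchy--Schwarz inequality gives
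\begin{equation}\label{eq_sobolev}
\sup|f|\le\sum_{m\in\Z^d}|\hat f(m)|\le C_s\|f\|_{\rH^s}.
\end{equation}
We call an energy $E$ {\it $\rH^s$-reducible} if there is a continuous map $B\colon\T^d\to\mathrm{GL}(2,\C)$, with entries $b_{ij}\in\rH^s$, such that
\begin{equation}\label{eq_red}
B(y+\alpha)^{-1}S_E(y)B(y)=\Lambda:=\begin{pmatrix}e^{2\pi i\rho(E)}&0\\0&e^{-2\pi i\rho(E)}\end{pmatrix},\qquad y\in\T^d.
\end{equation}
We define $\rC^s$-reducible energies in the same way. This is reducibility to a constant rotation, in the diagonal form used in \cite[Section 2.2]{GK}. By \eqref{eq_red}, the invertible matrices $Y_n=B(x+n\alpha)\Lambda^n$ satisfy $Y_{n+1}=S_E(x+n\alpha)Y_n$. Hence the {\it Bloch waves}
\begin{equation}\label{eq_bloch}
e^{2\pi in\rho(E)}b_{11}(x+n\alpha),\qquad e^{-2\pi in\rho(E)}b_{12}(x+n\alpha)
\end{equation}
form a basis of solutions of $H_xu=Eu$.

\subsection{Statements of the results}
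For a Borel set $\KK$, put
$$
g_\KK(E)=\frac1{\pi N'(E)}\quad\text{if $E\in\KK$ and $N'(E)$ exists in $(0,\infty)$},
$$
and $g_\KK(E)=0$ otherwise. Let $\mathcal C$ denote complex conjugation on $\ell^2(\Z)$.

\begin{theorem}\label{main}
Let $s>d/2$, and let $\KK$ be a Borel set of $\rH^s$-reducible energies. Then $H_x$ has strong ballistic transport on $\KK$ for every $x\in\T^d$. More precisely, with $P=\one_\KK(H_x)$, the limits
$$
Q=\slim_{T\to+\infty}\frac1T\int_0^Te^{itH_x}PAPe^{-itH_x}\,dt=\slim_{T\to+\infty}Q_TP
$$
exist and coincide, and
$$
|Q|=g_\KK(H_x),\qquad \ker Q=(\Ran P)^\perp,\qquad \mathcal CQ\mathcal C=-Q.
$$
\end{theorem}

Nothing is assumed about the dependence of $B$ on $E$, not even measurability. Since $\rC^s\subset\rH^{s'}$ for $s'<s$, Theorem \ref{main} gives \cite[Theorem 2.2]{GK} for all $s>d/2$ and without \eqref{eq_GK}. It also gives \cite[Theorem 2.1]{GK}, where no exhaustion is now needed: take for $\KK$ the set of all $\rC^s$-reducible energies.\footnote{This set is Borel, as is implicit in the statement in \cite{GK}. For non-integer $s$ it is an $F_\sigma$, by normalizing $\det B=1$ and applying the Arzel\`a--Ascoli theorem. For integer $s$ it is the projection of a closed set of pairs $(E,B)$ in a separable Banach space. The sections of that set are $\sigma$-compact, because \eqref{eq_red} is linear in $B$ after clearing the inverse and $B$ is determined by $B(0)$. Such a projection is Borel by \cite[Theorem 18.18]{Kec}.}

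\begin{remark}\label{rem_sign}
In the arXiv version of \cite{GK}, the limit is stated as $Q=g_\KK(H_x)$. That formula is correct only with $|Q|$ on the left. For $v=0$ and $\KK=(-2,2)$, the operator $Q=A$ has the Fourier symbol $-2\sin2\pi\theta$, whereas $g_\KK(H_x)$ has the symbol $2|\sin2\pi\theta|$. In general, $\mathcal CQ\mathcal C=-Q$ rules out $Q\ge0$ unless $P=0$. The two Bloch waves \eqref{eq_bloch} have the same speed $g_\KK(E)$ and travel in opposite directions. Formulas \eqref{eq_q} and \eqref{eq_limit} below describe $Q$ completely, including the sign.
\end{remark}

The remaining result of \cite{GK} is stated in terms of the dual operators on $\ell^2(\Z^d)$,
$$
(L_\theta\psi)(m)=\sum_{k\in\Z^d}\hat v(m-k)\psi(k)+2\cos2\pi(\theta+m\cdot\alpha)\,\psi(m).
$$
It follows from Theorem \ref{main} in the form below; \cite[Corollary 2.3]{GK} assumes $\rC^1$-reducibility and $r>4d$.

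\begin{cor}\label{cor_dual}
Let $\KK$ be a Borel set of $\rC^0$-reducible energies. Suppose that, for some $r>3d/2$,
$$
\int_\T|\langle\delta_m,\one_\KK(L_\theta)e^{itL_\theta}\delta_k\rangle|\,d\theta\le C(1+|m-k|)^{-r},\qquad m,k\in\Z^d,\ t\in\R.
$$
Then the conclusions of Theorem \ref{main} hold.
\end{cor}

\subsection{Applications of Theorem \ref{main}}
Whenever smoothly reducible energies support the absolutely continuous spectral measures, we obtain strong ballistic transport on the entire absolutely continuous subspace. As recorded in \cite[Section 2.4]{GK}, this hypothesis holds in the following cases, for which that paper obtains the local statement. Here $d=1$ and $\beta(\alpha)=\limsup_k q_k^{-1}\ln q_{k+1}$, where $q_k$ are the continued fraction denominators of $\alpha$.
\begin{enumerate}
\item The potential $v$ is analytic and $\beta(\alpha)=0$, by \cite{AFK}.
\item The potential is $v(y)=2\lambda\cos2\pi y$ with $0<\lambda<e^{-\beta(\alpha)}$, by \cite{AYZ}.
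\end{enumerate}

\section{On reducibility and wave packets}

Fix $s$, $\KK$ and $x$ as in Theorem \ref{main}. Write $H=H_x$ and $g=g_\KK$, and let $\mu_p$ be the spectral measure of $H$ and $\delta_p$. We will use the relations
\begin{equation}\label{eq_ac}
\mu_p|_\KK\ll N|_\KK\ll\text{Lebesgue measure},\qquad p\in\Z.
\end{equation}
Their short proof is independent of the rest and is given in Section \ref{sec_measures}.

Identify $\T$ with $(-1/2,1/2]$ and define the {\it dispersion relation}
$$
\omega(\theta)=\min\{E\colon\rho(E)=|\theta|\},\qquad 0<|\theta|<1/2.
$$
It is bounded, even, and decreasing on $(0,1/2)$. By Lebesgue's theorem on monotone functions, the {\it group velocity} $q=\omega'/(2\pi)$ exists almost everywhere. Since $\omega(\theta)\le E$ if and only if $|\theta|\ge\rho(E)$, the set $\{\omega\le E\}$ has measure $1-2\rho(E)=N(E)$. Thus
\begin{equation}\label{eq_push}
\int_\T\varphi(\omega(\theta))\,d\theta=\int_\R\varphi\,dN,\qquad\varphi\in\rL^1(dN).
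\end{equation}
Let $\Theta=\omega^{-1}(\KK)$. By \eqref{eq_ac} and \eqref{eq_push}, the monotone function $N$ is differentiable at $\omega(\theta)$ for almost every $\theta\in\Theta$. Differentiating $N(\omega(\theta))=1-2|\theta|$ gives $N'(\omega(\theta))\,\omega'(\theta)=-2\operatorname{sgn}\theta$, so neither factor vanishes. Therefore
\begin{equation}\label{eq_q}
q(\theta)=-\operatorname{sgn}(\theta)\,g(\omega(\theta))\ne0\quad\text{for almost every }\theta\in\Theta.
\end{equation}

For $F\in\rL^2(\T;\rH^s)$, written as $F(\theta;y)$, define
$$
(JF)(n)=\int_\T e^{2\pi in\theta}F(\theta;n\alpha)\,d\theta,\qquad n\in\Z.
$$

\begin{lemma}\label{lem_J}
The operator $J\colon\rL^2(\T;\rH^s)\to\ell^2(\Z)$ is bounded, and
$$
e^{2\pi ibX}JF=J\bigl(F(\cdot-b)\bigr),\qquad b\in\R,
$$
where the translation acts on the variable $\theta$.
\end{lemma}

\begin{proof}
Put $F_n=\int_\T e^{2\pi in\theta}F(\theta)\,d\theta\in\rH^s$, so that $(JF)(n)=F_n(n\alpha)$. By \eqref{eq_sobolev} and Parseval's identity,
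$$
\|JF\|^2\le C_s^2\sum_n\|F_n\|_{\rH^s}^2=C_s^2\|F\|^2.
$$
The second claim is the substitution $\theta\mapsto\theta-b$.
\end{proof}

\begin{defi}
Let $\BB$ be the set of $F\in\rL^2(\T;\rH^s)$ such that:
\begin{enumerate}
\item for almost every $\theta$, the sequence $u(n)=e^{2\pi in\theta}F(\theta;n\alpha)$ solves $Hu=\omega(\theta)u$;
\item for some $M<\infty$, $F$ vanishes almost everywhere outside $\{\theta\in\Theta\colon|q(\theta)|\le M\}$.
\end{enumerate}
\end{defi}

This is a linear space, invariant under multiplication by $q$ and by bounded Borel functions of $\theta$. Property (1) gives $HJF=J(\omega F)$. Passing to polynomials, and then to bounded pointwise limits on a large interval, we obtain
\begin{equation}\label{eq_calculus}
\varphi(H)JF=J\bigl((\varphi\circ\omega)F\bigr),\qquad F\in\BB,
\end{equation}
for all bounded Borel functions $\varphi$. In particular, $J\BB\subset\Ran P$.

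\begin{prop}\label{prop_dense}
The space $J\BB$ is dense in $\Ran P$.
\end{prop}

\begin{proof}
It suffices to approximate $P\delta_p$ for each $p\in\Z$. We begin with the usual construction of generalized eigenfunctions \cite{Ber}. By \eqref{eq_ac} and the Radon--Nikodym theorem, there are Borel functions $E\mapsto u_E(n)$ such that
\begin{equation}\label{eq_RN}
(\one_Z(H)\delta_p)(n)=\int_Zu_E(n)\,dN(E)\qquad\text{for all Borel }Z\subset\KK,\ n\in\Z.
\end{equation}
Applying $H$ gives $\int_Z((H-E)u_E)(n)\,dN(E)=0$ for all such $Z$ and $n$. Also, each level set of $\rho$ is $N$-null by (F1). We can therefore choose a Borel set $\KK'\subset\KK$, with $N(\KK\setminus\KK')=0$, on which
$$
Hu_E=Eu_E\qquad\text{and}\qquad 2\rho(E)\notin\Z+\alpha\cdot\Z^d.
$$
For $E\in\KK'$, expand $u_E$ in the basis \eqref{eq_bloch}:
$$
u_E(n)=e^{2\pi in\rho(E)}f_E^+(n\alpha)+e^{-2\pi in\rho(E)}f_E^-(n\alpha).
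$$
Here $f_E^\pm\in\rH^s$, and each of the two terms is a solution. The Fourier series of $f_E^\pm$ converge absolutely, and the frequencies $\pm\rho(E)+m\cdot\alpha$ are pairwise distinct modulo $1$. Hence
$$
\widehat{f_E^\pm}(m)=\lim_{L\to\infty}\frac1L\sum_{n=1}^Lu_E(n)\,e^{-2\pi in(\pm\rho(E)+m\cdot\alpha)},
$$
which shows that $E\mapsto f_E^\pm\in\rH^s$ is Borel.

Let $\KK_j$ be the set of $E\in\KK'$ with $\|f_E^+\|_{\rH^s}+\|f_E^-\|_{\rH^s}+g(E)\le j$. For $0<\theta<1/2$, put $F(\pm\theta)=2f^\pm_{\omega(\theta)}$ if $\omega(\theta)\in\KK_j$, and $F(\pm\theta)=0$ otherwise. Then $F\in\BB$ by \eqref{eq_q}. By \eqref{eq_push} and \eqref{eq_RN},
$$
(JF)(n)=2\int_0^{1/2}\one_{\KK_j}(\omega(\theta))\,u_{\omega(\theta)}(n)\,d\theta=\int_{\KK_j}u_E(n)\,dN(E)=(\one_{\KK_j}(H)\delta_p)(n).
$$
The sets $\KK_j$ increase to $\KK'$, and $\mu_p(\KK\setminus\KK')=0$ by \eqref{eq_ac}. So these vectors converge to $P\delta_p$.
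\end{proof}

\section{From wave packets to strong ballistic transport}

For $a>0$ and $T\ge1$, consider the unitary operator
$$
U_T(a)=e^{iTH}e^{iaX/T}e^{-iTH}e^{-iaX/T}.
$$
The following computation is the main step of the proof.

\begin{prop}\label{prop_char}
For $F\in\BB$ and $a>0$, we have $U_T(a)JF\to J(e^{iaq}F)$ as $T\to+\infty$.
\end{prop}

\begin{proof}
The last factor of $U_T(a)$ tends strongly to the identity and can be dropped. Put $b=a/(2\pi T)$. Using \eqref{eq_calculus} for both $F$ and $e^{iaq}F$, and then Lemma \ref{lem_J}, we get
\begin{align*}
\bigl\|e^{iTH}e^{iaX/T}e^{-iTH}JF-J(e^{iaq}F)\bigr\|
&=\bigl\|e^{2\pi ibX}J(e^{-iT\omega}F)-J(e^{-iT\omega}e^{iaq}F)\bigr\|\\
&\le C_s\bigl\|e^{-iT\omega(\cdot-b)}F(\cdot-b)-e^{-iT\omega}e^{iaq}F\bigr\|\\
&\le C_s\|F(\cdot-b)-F\|+C_s\bigl\|\bigl(e^{iT(\omega-\omega(\cdot-b))}-e^{iaq}\bigr)F\bigr\|.
\end{align*}
The first term tends to zero by continuity of translations in $\rL^2(\T;\rH^s)$. The second tends to zero by dominated convergence, since for almost every $\theta$
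$$
T\bigl(\omega(\theta)-\omega(\theta-b)\bigr)=\frac a{2\pi}\cdot\frac{\omega(\theta)-\omega(\theta-b)}b\longrightarrow aq(\theta).\qedhere
$$
\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{main}}
Duhamel's formula gives $\|U_T(a)-1-iaQ_T\|\le3a^2$; see Lemma \ref{lem_duhamel}. Together with Proposition \ref{prop_char}, this implies
$$
\limsup_{T\to+\infty}\Bigl\|Q_TJF-J\Bigl(\frac{e^{iaq}-1}{ia}F\Bigr)\Bigr\|\le3a\|JF\|,\qquad F\in\BB.
$$
Let $a\to0$. Since $q$ is bounded where $F\ne0$, we obtain
\begin{equation}\label{eq_limit}
\lim_{T\to+\infty}Q_TJF=J(qF),\qquad F\in\BB.
\end{equation}
We have $\|Q_T\|\le2$, the space $J\BB$ is dense in $\Ran P$, and $J(qF)\in\Ran P$. Hence $Q_TP$ converges strongly to a bounded operator $Q=PQP$. It follows that $PQ_TP\to Q$ as well, so $Q$ is self-adjoint.

Let $F\in\BB$, with $M$ as in the definition of $\BB$. By \eqref{eq_q} and \eqref{eq_calculus}, $JF\in\Ran\one_{\{g\le M\}}(H)$ and
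$$
g(H)^2JF=J(q^2F)=Q^2JF.
$$
Both $g(H)^2$ and $Q^2$ vanish on $\ker P$. Thus the closed operator $g(H)^2$ agrees with the bounded operator $Q^2$ on a dense subspace. They are therefore equal, and $|Q|=g(H)$. By \eqref{eq_q}, \eqref{eq_push} and \eqref{eq_ac}, $g>0$ on $\KK$ outside a set that is null for every $\mu_p$. This gives $\ker Q=\ker P$.

Finally, put $F^*(\theta;y)=\overline{F(-\theta;y)}$ for $F\in\BB$. Since $v$ is real, $\omega$ is even and $q$ is odd, we have $F^*\in\BB$, $\mathcal CJF=JF^*$ and $(qF)^*=-qF^*$. Now \eqref{eq_limit} gives $\mathcal CQ\mathcal C=-Q$. \qed

\subsection*{The proof of Corollary \ref{cor_dual}}
We check that the hypothesis forces $\rH^s$-reducibility at $N$-almost every $E\in\KK$. Let $\theta\in\Theta=\omega^{-1}(\KK)$ satisfy $2\theta\notin\Z+\alpha\cdot\Z^d$, and let $B$ be a continuous conjugation at $E=\omega(\theta)$. For $f\in\rL^2(\T^d)$, the equation $L_\theta\hat f=E\hat f$ is equivalent to
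$$
\Lambda w(y)=e^{2\pi i\theta}w(y+\alpha),\qquad\text{where}\quad w(y)=B(y)^{-1}\begin{pmatrix}f(y)\\e^{-2\pi i\theta}f(y-\alpha)\end{pmatrix}.
$$
Comparing Fourier coefficients shows that one component of $w$ is constant and the other vanishes. So the eigenspace is spanned by $\hat b_{11}$ if $\theta>0$, and by $\hat b_{12}$ if $\theta<0$. The projection onto it is
$$
\Pi_\theta=\slim_{T\to+\infty}\frac1T\int_0^Te^{-it\omega(\theta)}\one_\KK(L_\theta)e^{itL_\theta}\,dt.
$$
Choose $s$ with $d/2<s<r-d$. By the hypothesis and Fatou's lemma,
$$
\int_\Theta\sum_m(1+|m|)^s|\langle\delta_m,\Pi_\theta\delta_k\rangle|\,d\theta\le C\sum_m\frac{(1+|m|)^s}{(1+|m-k|)^r}<\infty,\qquad k\in\Z^d.
$$
Since $\Pi_\theta\delta_k\ne0$ for some $k$, \eqref{eq_push} shows that $b_{11},b_{12}\in\rH^s$ for all $E$ in a Borel set $\KK'\subset\KK$ with $N(\KK\setminus\KK')=0$. By \eqref{eq_red}, $b_{21}$ and $b_{22}$ are constant multiples of translates of these functions. So Theorem \ref{main} applies to $\KK'$, and $\one_{\KK\setminus\KK'}(H_x)=0$ for every $x$ by Proposition \ref{prop_ac} below. \qed

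\section{Absolute continuity of the spectral measures}\label{sec_measures}

\begin{prop}\label{prop_ac}
If $\KK$ is a Borel set of $\rC^0$-reducible energies, then \eqref{eq_ac} holds for every $x\in\T^d$.
\end{prop}

\begin{proof}
By \eqref{eq_bloch} and (F2), every $H_x$ is purely absolutely continuous on $\KK$. Averaging over $x$ gives the second relation in \eqref{eq_ac}.

For the first, fix $x$ and $p$. There are polynomials $a_n,c_n$ such that every solution of $Hu=Eu$ satisfies $u(p)=a_n(E)u(n)+c_n(E)u(n-1)$. The vectors $\delta_n$ obey the same recursion with $H$ in place of $E$, so
\begin{equation}\label{eq_cyclic}
\delta_p=a_n(H)\delta_n+c_n(H)\delta_{n-1}.
\end{equation}
For $E\in\KK$, the pair $(a_n(E),c_n(E))$ is the first row of $B(x+p\alpha)\Lambda^{p-n}B(x+n\alpha)^{-1}$, which is bounded in $n$. Thus the closed sets $Z_j=\{E\colon\sup_n(|a_n(E)|+|c_n(E)|)\le j\}$ cover $\KK$. Let $\varphi\ge0$ be continuous. Apply $(\varphi^{1/2}\one_{Z_j})(H)$ to \eqref{eq_cyclic} and take squared norms:
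$$
\int_{Z_j}\varphi\,d\mu_p\le2j^2\Bigl(\int\varphi\,d\mu_n+\int\varphi\,d\mu_{n-1}\Bigr).
$$
Here $\int\varphi\,d\mu_n$ is the value at $x+n\alpha$ of the continuous function $y\mapsto\langle\varphi(H_y)\delta_0,\delta_0\rangle$. Average over $1\le n\le L$ and let $L\to\infty$. By Weyl's equidistribution theorem, the right hand side becomes $4j^2\int\varphi\,dN$. Hence $\mu_p|_{Z_j}\le4j^2N$ for every $j$.
\end{proof}

\section{Appendix}

The following elementary bound holds for every operator \eqref{eq_H}.

\begin{lemma}\label{lem_duhamel}
For $a>0$ and $T\ge1$, we have $\|U_T(a)-1-iaQ_T\|\le3a^2$.
\end{lemma}

\begin{proof}
Let $\lambda=a/T$ and $D=H-e^{i\lambda X}He^{-i\lambda X}$, that is,
$$
(D\psi)(n)=(1-e^{-i\lambda})\psi(n+1)+(1-e^{i\lambda})\psi(n-1).
$$
Then $\|D\|\le2\lambda$ and $\|D-\lambda A\|\le\lambda^2$. The unitary operators $W(t)=e^{itH}e^{-it(H-D)}$ satisfy $W(T)=U_T(a)$ and $W'(t)=ie^{itH}De^{-itH}W(t)$. Hence $\|W(t)-1\|\le2\lambda t$, and
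$$
U_T(a)-1-iaQ_T=i\int_0^Te^{itH}De^{-itH}(W(t)-1)\,dt+i\int_0^Te^{itH}(D-\lambda A)e^{-itH}\,dt.
$$
The norm of the right hand side is at most $2\lambda^2T^2+\lambda^2T\le3a^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AVWW} A. Ahlbrecht, H. Vogts, A. H. Werner, R. F. Werner, {\it Asymptotic evolution of quantum walks with random coin}, J. Math. Phys. 52 (2011), 042201.

\bibitem{AK} J. Asch, A. Knauf, {\it Motion in periodic potentials}, Nonlinearity 11 (1998), 175--200.

\bibitem{AFK} A. Avila, B. Fayad, R. Krikorian, {\it A KAM scheme for $\mathrm{SL}(2,\R)$ cocycles with Liouvillean frequencies}, Geom. Funct. Anal. 21 (2011), 1001--1019.

\bibitem{AYZ} A. Avila, J. You, Q. Zhou, {\it Sharp phase transitions for the almost Mathieu operator}, Duke Math. J. 166 (2017), 2697--2718.

\bibitem{Ber} Yu. M. Berezanskii, {\it Expansions in Eigenfunctions of Selfadjoint Operators}, Amer. Math. Soc., 1968.

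\bibitem{CL} C. Chen, Y. Li, {\it Pointwise ballistic transport for one-dimensional Jacobi operators}, preprint, arXiv:2612.48159.

\bibitem{DLY} D. Damanik, M. Lukic, W. Yessen, {\it Quantum dynamics of periodic and limit-periodic Jacobi and block Jacobi matrices with applications to some quantum many body problems}, Comm. Math. Phys. 337 (2015), 1535--1561.

\bibitem{DMY} D. Damanik, T. Malinovitch, G. Young, {\it What is ballistic transport?}, J. Spectr. Theory 16 (2026), 995--1032.

\bibitem{DS} F. Delyon, B. Souillard, {\it The rotation number for finite difference operators and its properties}, Comm. Math. Phys. 89 (1983), 415--426.

\bibitem{Fil} J. Fillman, {\it Ballistic transport for limit-periodic Jacobi matrices with applications to quantum many-body problems}, Comm. Math. Phys. 350 (2017), 1275--1297.

\bibitem{GK} L. Ge, I. Kachkovskiy, {\it Ballistic transport for one-dimensional quasiperiodic Schr\"odinger operators}, Comm. Pure Appl. Math. 76 (2023). Statements and numbering are quoted from arXiv:2009.02896.

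\bibitem{JK} S. Jitomirskaya, I. Kachkovskiy, {\it $L^2$-reducibility and localization for quasiperiodic operators}, Math. Res. Lett. 23 (2016), 431--444.

\bibitem{JL} S. Jitomirskaya, Y. Last, {\it Power law subordinacy and singular spectra. II. Line operators}, Comm. Math. Phys. 211 (2000), 643--658.

\bibitem{Kach} I. Kachkovskiy, {\it On transport properties of isotropic quasiperiodic XY spin chains}, Comm. Math. Phys. 345 (2016), 659--673.

\bibitem{KLSS} Yu. Karpeshina, Y.-R. Lee, R. Shterenberg, G. Stolz, {\it Ballistic transport for the Schr\"odinger operator with limit-periodic or quasi-periodic potential in dimension two}, Comm. Math. Phys. 354 (2017), 85--113.

\bibitem{Kec} A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KP} S. Khan, D. B. Pearson, {\it Subordinacy and spectral theory for infinite matrices}, Helv. Phys. Acta 65 (1992), 505--527.

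\bibitem{Last} Y. Last, {\it Quantum dynamics and decompositions of singular continuous spectra}, J. Funct. Anal. 142 (1996), 406--445.

\bibitem{Simon} B. Simon, {\it Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators}, Proc. Amer. Math. Soc. 124 (1996), 3361--3369.

\bibitem{Suz} A. Suzuki, {\it Asymptotic velocity of a position-dependent quantum walk}, Quantum Inf. Process. 15 (2016), 103--119.

\bibitem{ZZ} Z. Zhang, Z. Zhao, {\it Ballistic transport and absolute continuity of one-frequency Schr\"odinger operators}, Comm. Math. Phys. 351 (2017), 877--921.

\bibitem{Zhao} Z. Zhao, {\it Ballistic motion in one-dimensional quasi-periodic discrete Schr\"odinger equation}, Comm. Math. Phys. 347 (2016), 511--549.

\end{thebibliography}

\end{document}
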